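\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{esssup}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\ball}{\mathsf{B}}
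\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Optimal Integrability Exponents in the Maximum Principle for Linear Degenerate SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $L^p$ ($p>0$) estimates for the uniform norm of weak solutions of linear SPDEs with predictable, spatially smooth coefficients. No nondegeneracy is assumed. For every such equation we determine, up to the critical line, the admissible Lebesgue exponents of the free terms. They are the classical parabolic ones, with the dimension $d$ replaced by a number $\nu_*\in[d,\infty]$. This number is defined by Lie brackets, and both the drift and the gradient noise contribute to it. Under a H\"ormander-type condition of order $n_0$, the effective dimension $2^{n_0}d$ in Qiu's maximum principle is lowered to $d+(d-1)n_0$. The resulting range is exact for that class of equations, the critical line included.
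\end{abstract}

\section{Introduction}

Fix $T\in(0,\infty)$ and a $d_1$-dimensional Wiener process $W$ on a filtered probability space $(\Omega,\sF,\{\sF_t\},\bP)$ satisfying the usual conditions. On $Q=[0,T]\times\bR^d$ we study the stochastic partial differential equation (SPDE)
\begin{equation}\label{SPDE}
\left\{\begin{aligned}
du&=\Big[\tfrac12(L_k^2+M_k^2)u+b^jD_ju+cu+f+L_k'g^k+M_k'h^k\Big]dt\\
&\quad+\big[M_ku+\beta^ku+h^k\big]dW^k_t,\\
u(0)&=u_0.
\end{aligned}\right.
\end{equation}
Repeated indices are summed, with $k$ running from $1$ to $d_1$. The first order operators are $L_k=\sigma^{jk}D_j$, $M_k=\theta^{jk}D_j$, $L_k'=D_j(\sigma^{jk}\,\cdot)$ and $M_k'=D_j(\theta^{jk}\,\cdot)$. The coefficients are predictable and smooth in $x$. The equation is super-parabolic if $\sigma\sigma^\top$ is uniformly positive definite, but we impose no lower bound on this matrix.

Write $|\cdot|_q$ and $\|\cdot\|_{r,q}$ for the norms of $L^q(\bR^d)$ and $L^r(0,T;L^q(\bR^d))$. By the maximum principle we mean the estimate
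\begin{equation}\label{MP}
E\|u^\pm\|_{L^\infty(Q)}^p\le C\,E\Big(|u_0^\pm|_\infty+|u_0^\pm|_{\bar q}+\|f^\pm\|_{r_0,q_0}+\|(g,h)\|_{r_1,q_1}\Big)^p,
\end{equation}
with $C$ independent of the data. Throughout, $\bar q,q_0\in[1,\infty)$, $r_0\in[1,\infty]$, $q_1\in[2,\infty)$ and $r_1\in[2,\infty]$. In Definition \ref{defn-dim} we attach to the coefficients a \emph{bracket dimension} $\nu_*\in[d,\infty]$, which governs \eqref{MP} as follows.

\begin{thm}\label{thm-intro}
Estimate \eqref{MP} holds for every $p>0$ if
\begin{equation}\label{range}
\frac2{r_0}+\frac{\nu_*}{q_0}<2\qquad\text{and}\qquad\frac2{r_1}+\frac{\nu_*}{q_1}<1.
\end{equation}
It fails for every $p>0$ if one of the two left-hand sides is strictly larger than the corresponding right-hand side.
\end{thm}

For super-parabolic equations in bounded domains, estimates of this kind go back to Denis, Matoussi and Stoica \cite{DMS}. Dareiotis and Gerencs\'er \cite{DG} obtained all $p>0$ and the range \eqref{range} with $d$ in place of $\nu_*$, for merely measurable coefficients. H\"older continuity is studied in \cite{HWW,ASV}, and Dareiotis and Gess \cite{DGess} treat degeneracy of porous medium type.

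The closest earlier result is due to Qiu \cite{Qiu}, whose setting we adopt. He assumes that the $L_k$ and their brackets of length at most $n_0+1$ span $\bR^d$ uniformly. His exponents $r_i=q_i$ must satisfy \eqref{range} with $2^{n_0}d$ in place of $\nu_*$. He also requires $c\ge0$, bounds on the corresponding norms of the data that are uniform in $\omega$, and moments of order $4p$ of their $L^2$ norms. We know of no later improvement of this range. Theorem \ref{thm-intro} removes the additional requirements, and under Qiu's bracket condition we prove the optimal bound $\nu_*\le d+(d-1)n_0$. The theorem also applies when directions are generated only through the drift or the gradient noise, and it identifies the threshold for each individual equation.

Smoothness of solutions under bracket conditions is classical in filtering theory \cite{BM,CM,KS1}. See \cite{Krylov} for coefficients that are only measurable in time and \cite{PP} for kinetic equations. For deterministic hypoelliptic equations with rough coefficients, supremum bounds can be found in \cite{DH} and the references there.

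We use neither a subelliptic estimate nor a Sobolev embedding for the solution. Instead we show that, after a short time $\delta$, only a small fraction of a unit mass lies above the level $\delta^{-\nu/2}$ when $\nu>\nu_*$. Iterating this truncation in the manner of De Giorgi gives \eqref{MP}. Several ingredients are borrowed. The representation by characteristics is that of Krylov and Rozovskii \cite{KR}, and the partial Malliavin matrix comes from \cite{BM,KS1}. The Carbery--Wright inequality \cite{CW} is applied on Wiener chaos as in \cite{NNP}, and preimages are counted by B\'ezout's theorem as in \cite{Christ}. The converse adapts the volume estimates of Nagel, Stein and Wainger \cite{NSW}, in the form developed in \cite{TW,Street}, and Coulhon's extrapolation argument \cite{Coulhon}.

Section 2 contains the notation and the precise statements. Section 3 studies the characteristics and their relation to Lie brackets. The maximum principle is proved in Section 4. In Section 5 we prove the converse and compute $\nu_*$.

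\section{Preliminaries and the main results}

We write $\|\xi\|_{(p)}=(E|\xi|^p)^{1/p}$ for $p>0$, $\ball(x,r)$ for Euclidean balls and $|A|$ for Lebesgue measure. For a vector $v$ we put $v^{\otimes2}=vv^\top$. Symmetric matrices are ordered as quadratic forms, and a scalar stands for the corresponding multiple of the identity. Vector fields are identified with their coefficient vectors. We set $(\ad V)Z=[V,Z]$, $[V_1]=V_1$ and $[V_1,\dots,V_j]=[V_1,[V_2,\dots,V_j]]$. The pull-back of $V$ by a local diffeomorphism $\Phi$ is $\Phi^*V=(D\Phi)^{-1}\,V\circ\Phi$. It commutes with brackets.

Let $H^m$ be the $L^2$-Sobolev space on $\bR^d$. Denote by $\cL^2(H^m)$ the predictable elements of $L^2(\Omega\times[0,T];H^m)$, and by $\cS^2(H^m)$ the adapted elements of $L^2(\Omega;C([0,T];H^m))$. The following assumptions are always in force.

\medskip\noindent
$(\cA1)$ \emph{The coefficients $\sigma,\theta,b,c,\beta$ are predictable and smooth in $x$. Each of their $x$-derivatives, of order zero included, is bounded on $\Omega\times Q$.}

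\medskip\noindent
$(\cA2)$ \emph{$u_0\in L^2(\Omega,\sF_0;L^2)$ and $f,g^k,h^k\in\cL^2(L^2)$.}

\medskip
A \emph{weak solution} is an element of $\cS^2(L^2)$ that satisfies \eqref{SPDE} in the sense of distributions. Assumption $(\cA2)$ is qualitative, and allows us to use the following result.

\begin{lem}[{\cite[Theorem 2.2(i)]{Qiu}}]\label{lem-L2}
If $u_0\in L^2(\Omega,\sF_0;H^m)$ and $f,g^k,h^k\in\cL^2(H^m)$, then \eqref{SPDE} has a unique solution in $\cS^2(H^m)$. It depends linearly and continuously on the data in these spaces.
\end{lem}

For a weak solution, $t\mapsto|u(t)|_q$ is lower semicontinuous. Hence $\|u\|_{L^\infty(Q)}=\sup_t|u(t)|_\infty$, and such suprema may be taken over countable dense sets.

Let $M_0=(b^j-\beta^k\theta^{jk})D_j$, and let $\Phi_{s,t}$, $t\ge s$, be the stochastic flow of diffeomorphisms \cite[Chapter 4]{Kunita} of
\[
d\Phi=-M_k(t,\Phi)\,dW^k_t+\big(\tfrac12(DM_k)M_k-M_0\big)(t,\Phi)\,dt,\qquad\Phi_{s,s}(x)=x.
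\]
With $V_k(\tau)=\Phi_{s,\tau}^*L_k(\tau)$, define the random $d\times d$ matrix
\begin{equation}\label{Gamma}
\Gamma^n_{s,t}(x)=\sum_{j=1}^n\sum_{k_1,\dots,k_j}\int_{[s,t]^j}\big([V_{k_1}(\tau_1),\dots,V_{k_j}(\tau_j)](x)\big)^{\otimes2}\,d\tau_1\cdots d\tau_j.
\end{equation}
It increases with $n$. For $\nu>0$ consider the following condition.

\medskip\noindent
$(\cH_\nu)$ \emph{For some $n$,}
\[
\lim_{\delta\downarrow0}\ \sup_{s\le T-\delta,\ x\in\bR^d}\ \esssup_{\Omega}\ \bP\big(\det\Gamma^n_{s,s+\delta}(x)<\delta^\nu\,\big|\,\sF_s\big)=0.
\]

\begin{defn}\label{defn-dim}
The bracket dimension of \eqref{SPDE} is $\nu_*=\inf\{\nu:(\cH_\nu)\text{ holds}\}$, with $\inf\emptyset=\infty$.
\end{defn}

Since $\Gamma^n_{s,s+\delta}$ is of order at most $\delta$, we have $\nu_*\ge d$. We evaluate $\nu_*$ in two situations. The first is the condition of \cite{Qiu}.

\medskip\noindent
$(\cH)$ \emph{Each $D_i$ is a linear combination, with coefficients as in $(\cA1)$, of the brackets $[L_{k_1},\dots,L_{k_j}]$ of length $j\le n_0+1$.}

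\medskip
The second is the \emph{autonomous} case, in which $L_k,M_k,M_0$ do not depend on $(\omega,t)$. Give $L_k$ and $M_k$ ($k\ge1$) weight $1$, give $M_0$ weight $2$, and let weights add under brackets. Call an iterated bracket of these fields \emph{admissible} if at least one of its entries is some $L_k$. This includes the $L_k$ themselves. Set
\[
\Delta_\nu(x)=\max|\det(Z_1,\dots,Z_d)(x)|,
\]
where the maximum is over admissible $Z_1,\dots,Z_d$ whose weights add up to at most $\nu$, and $\max\emptyset=0$.

\begin{thm}\label{thm-main}
(i) If \eqref{range} holds, then \eqref{MP} holds for every $p>0$.

(ii) Let $p>0$. If \eqref{MP} holds for all data with $(u_0,g,h)=0$, then $2/r_0+\nu_*/q_0\le2$. If it holds for all data with $(u_0,f,g)=0$, then $2/r_1+\nu_*/q_1\le1$. In either case $\nu_*<\infty$.

(iii) Let $\kappa>0$. Suppose that at each $(\omega,t,x)$ there are $d$ brackets $[L_{k_1},\dots,L_{k_j}]$ whose lengths add up to at most $\nu$ and whose determinant has modulus at least $\kappa$. Then $\nu_*\le\nu$. In particular, $(\cH)$ implies $\nu_*\le d+(d-1)n_0$.

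(iv) In the autonomous case, $\nu_*$ is the least integer $\nu$ with $\inf_x\Delta_\nu(x)>0$, and it is infinite if there is none. If moreover $\theta=0$, then for each $p>0$ condition \eqref{range} is necessary and sufficient for \eqref{MP}.
\end{thm}

\begin{cor}\label{cor-H}
Let $d_1\ge d\ge2$, $n_0\ge0$ and $p>0$. Estimate \eqref{MP} holds for every equation satisfying $(\cH)$ if and only if
\[
\frac2{r_0}+\frac{d+(d-1)n_0}{q_0}<2\qquad\text{and}\qquad\frac2{r_1}+\frac{d+(d-1)n_0}{q_1}<1.
\]
\end{cor}

\begin{proof}
Sufficiency follows from (i) and (iii). For necessity take $L_1=D_1$ and $L_j=(\sin x_1)^{n_0}D_j$ for $2\le j\le d$, with all other coefficients zero. The derivatives of $(\sin x_1)^{n_0}$ of orders $0,\dots,n_0$ have no common zero, so $(\cH)$ holds. At $x_1=0$ every bracket of length at most $n_0$ is a multiple of $D_1$. Hence $\nu_*=d+(d-1)n_0$, and (iv) applies.
\end{proof}

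\begin{rmk}
Let $d=d_1=2$, $L_1=D_1$ and $L_2=0$, so that $(\cH)$ fails. If $M_1=\cos(x_1)D_2$, $M_2=\sin(x_1)D_2$ and $M_0=0$, then $\nu_*=3$. Here the maximum principle is due to the gradient noise. If $M_1=M_2=0$ and $M_0=\sin(x_1)D_2$, then $\nu_*=5$.
\end{rmk}

\begin{rmk}
Assertion (i) is Theorem \ref{thm-suff} and assertion (ii) is Theorem \ref{thm-nec}. Assertions (iii) and (iv) are proved in Sections \ref{sec-value} and \ref{sec-crit}.
\end{rmk}

\section{Characteristics and H\"ormander-type estimates}

\subsection{Characteristics and $L^q$ estimates for SPDEs}

Let $(\Omega',\sF',\bP')$ carry independent $d_1$-dimensional Wiener processes $B=B^{(0)},B^{(1)},\dots,B^{(d)}$. We work on $\Omega\times\Omega'$ with the product filtration $\bar\sF_t$, and $E'$ denotes integration over $\Omega'$. Define the flow $X_{s,t}(x)$ and the positive weights $\rho_{s,t}(x)$, $w_{s,t}(x)$ by $X_{s,s}(x)=x$, $\rho_{s,s}=1$ and
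\begin{align}
dX&=-L_k(t,X)\,dB^k_t-M_k(t,X)\,dW^k_t\nonumber\\
&\quad+\big(\tfrac12(DL_k)L_k+\tfrac12(DM_k)M_k-M_0\big)(t,X)\,dt,\label{X}\\
d\rho&=\rho\,\big[(c-M_k\beta^k)(t,X)\,dt+\beta^k(t,X)\,dW^k_t\big],\qquad w=\rho\det DX.\nonumber
\end{align}

We use two conventions for objects attached to an interval $I=[s,s+\delta]\subset[0,T]$ and a point $x$. First, $\xi=O(\delta^a)$ means that for every $m$ the conditional $L^m$ norm of $\xi$ given $\bar\sF_s$ is at most $C_m\delta^a$. Second, an event holds \emph{with high probability} (w.h.p.) if the conditional probability of its complement given $\bar\sF_s$ is bounded by a deterministic quantity that tends to zero with $\delta$. Both bounds are required to be uniform in $(s,x)$. The usual moment estimates for flows and Sobolev's embedding give, for every $l$,
\begin{equation}\label{flow}
\sup_{t\in I}\big\|\big(\Phi_{s,t}-\mathrm{id},\,X_{s,t}-\mathrm{id},\,\rho_{s,t}-1,\,w_{s,t}-1\big)\big\|_{C^l(\ball(x,2))}=O(\delta^{1/2}).
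\end{equation}

For $\phi\in L^2(\Omega,\sF_s;L^2)$, let $P_{s,t}\phi$ be the solution with $f=g=h=0$ that starts from $\phi$ at time $s$. The next lemma is the method of characteristics of \cite{KR}.

\begin{lem}\label{lem-rep}
We have $P_{s,t}\phi=E'[(\phi\rho_{s,t})\circ X_{s,t}^{-1}]$. In particular, if $\phi\ge0$, then almost surely, for all Borel sets $A$,
\begin{equation}\label{rep}
\int_AP_{s,t}\phi\,dy=\int\phi(x)\,E'\big[1_A(X_{s,t}(x))\,w_{s,t}(x)\big]dx.
\end{equation}
If $\beta=0$ and $c=0$, then $|P_{s,t}\phi|_\infty\le|\phi|_\infty$. For general coefficients, the solution of \eqref{SPDE} is nonnegative whenever $u_0\ge0$, $f\ge0$ and $g=h=0$.
\end{lem}

\begin{proof}
By mollification and Lemma \ref{lem-L2} we may assume that the data take values in every $H^m$. Take $g=h=0$ and add the term $L_kU\,dB^k_t$ to the equation, whose unknown we now call $U$. The new equation has the form \eqref{SPDE} with noise $(W,B)$, with $(\theta,\sigma)$ in place of $\theta$ and $0$ in place of $\sigma$. So $U$ is smooth in $x$. By uniqueness, $E'U$ is the solution of the original equation. The It\^o--Wentzell formula shows that $\zeta_t=U(t,X_{s,t}(x))$ satisfies
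\[
d\zeta=\big[(c-M_k\beta^k)\zeta+f\big]dt+\beta^k\zeta\,dW^k_t,
\]
with the coefficients and $f$ evaluated at $(t,X_{s,t}(x))$. The assertions follow by solving this linear equation and changing variables.
\end{proof}

We call \eqref{SPDE} with $(b^jD_j,c,\beta)$ replaced by $(M_0,0,0)$ the \emph{reduced equation}. It has the same flows and the same $\nu_*$. Put $\tilde c=c-\dv(\beta^kM_k)$. A direct computation shows that $u$ solves \eqref{SPDE} if and only if it solves the reduced equation with free terms
\begin{equation}\label{reduce}
(f+\tilde cu,\ g,\ h+\beta u).
\end{equation}

\begin{lem}\label{lem-Lq}
Let $q\in[1,\infty)$ and $m\ge2q$. If $q<2$, assume $g=h=0$. Then
\[
E\sup_{t\le T}|u(t)|_q^m\le C\,E\big(|u_0|_q+\|f\|_{1,q}+\|(g,h)\|_{2,q}\big)^m.
\]
\end{lem}

\begin{proof}
Again we may mollify the data. Let $\varphi(v)=|v|^q$ if $q\ge2$, and $\varphi(v)=(v^2+\eps)^{q/2}-\eps^{q/2}$ if $q<2$. Then $\varphi$ is convex and, uniformly in $\eps$,
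\[
|v\varphi'|+v^2\varphi''\le C\varphi,\qquad|\varphi'|\le C\varphi^{1-1/q}.
\]
Put $z=(\int\varphi(u)\,dx)^{1/q}$ and $\tilde h=h+\beta u$. By \eqref{reduce}, It\^o's formula and integration by parts, the drift of $z^q$ is
\[
\int\Big[\big(\tfrac12L_k^2+\tfrac12M_k^2+M_0\big)\varphi(u)+\varphi'(u)(f+\tilde cu)+\tfrac12\varphi''(u)\big(|\tilde h|^2-L_ku\,L_ku-2g^kL_ku\big)\Big]dx.
\]
This is at most $C(z^q+z^{q-1}|f|_q+z^{q-2}|(g,h)|_q^2)$. The coefficient of $dW^k$ is $\int[M_k\varphi(u)+\varphi'(u)\tilde h^k]dx$, which is bounded by $C(z^q+z^{q-1}|h|_q)$. Hence
\[
dz^m\le C\big(z^m+z^{m-1}|f|_q+z^{m-2}|(g,h)|_q^2\big)dt+dN,
\]
where $N$ is a local martingale with $d\langle N\rangle\le C(z^{2m}+z^{2m-2}|h|_q^2)dt$. After localization, the Burkholder--Davis--Gundy, Young and Gronwall inequalities give the claimed bound for $E\sup z^m$. Finally let $\eps\downarrow0$.
\end{proof}

\subsection{Two estimates for deterministic vector fields}\label{sec-det}

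Fix $n\ge2$ and $K$, and let $\delta\le1$. In this subsection $V_k(t,\cdot)$, $t\in I$, are deterministic smooth vector fields, measurable in $t$, with $C^{3n+3}(\bR^d)$ norms at most $K$. Constants depend only on $n,K,d,d_1$. Let $Y_{t',t}$ be the flow on $\Omega'$ of
\begin{equation}\label{Y}
dY=-V_k(t,Y)\,dB^k_t+\tfrac12\big((DV_k)V_k\big)(t,Y)\,dt.
\end{equation}
For an interval $J\subset I$, let $\Gamma_J(y)$ be given by the right-hand side of \eqref{Gamma}, with $J$ in place of $[s,t]$ and $y$ in place of $x$.

Let $\cE_l$ be the space of polynomial vector fields of degree at most $l$, with a fixed Euclidean structure. Let $j^l_yV\in\cE_l$ be the Taylor polynomial of $V(y+\cdot)$, and put
\[
G^l_J(y)=\sum_k\int_J\big(j^l_yV_k(t)\big)^{\otimes2}dt.
\]
Inverting $G^l_J(y)$ on its range, we can write, for almost every $t\in J$,
\begin{equation}\label{factor}
j^l_yV_k(t)=G^l_J(y)^{1/2}e_k(t),\qquad\sum_k\int_J|e_k(t)|^2dt\le\dim\cE_l.
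\end{equation}
For $j\le n\le l$, the value at $y$ of a bracket of $j$ fields is a multilinear function of their Taylor polynomials. It is thus given by a fixed linear map $\cB_j:\cE_l^{\otimes j}\to\bR^d$, and
\begin{equation}\label{GammaG}
\Gamma_J(y)=\Gamma[G^l_J(y)],\qquad\text{where}\quad\Gamma[G]:=\sum_{j=1}^n\cB_jG^{\otimes j}\cB_j^\top.
\end{equation}
The polynomial map $G\mapsto\Gamma[G]$ is monotone on nonnegative matrices, and $\Gamma[\lambda G]\le\lambda^n\Gamma[G]$ for $\lambda\ge1$.

The first lemma bounds the Malliavin matrix from below on intervals whose parts all carry comparable Gram matrices.

\begin{lem}\label{lem-lower}
Cut $J=[t',t'']\subset I$ into $n$ equal consecutive intervals $J_1,\dots,J_n$. Suppose that for some $y$ and $\kappa\in(0,1]$,
\begin{equation}\label{bal}
\kappa\,G^n_J(y)\le G^n_{J_i}(y)+\delta^n,\qquad i=1,\dots,n.
\end{equation}
Put $\cC_J(y)=\sum_k\int_J\big((Y_{t',t}^*V_k(t))(y)\big)^{\otimes2}dt$. Then for each $\xi\in\bR^d$,
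\[
\xi^\top\Gamma_J(y)\xi\le C\kappa^{-n^2-1}\,\xi^\top\big(\cC_J(y)+\delta^n\big)\xi
\]
outside an event of probability at most $C(\kappa^{1/(2n)}+\delta)$.
\end{lem}

\begin{proof}
Assume $|\xi|=1$. Set $A_k(\tau)=-\ad V_k(\tau)$, $A_0(\tau)=\frac12\sum_k(\ad V_k(\tau))^2$ and $dB^0_\tau=d\tau$. For a fixed vector field $Z$, It\^o's formula gives
\[
Y_{t',t}^*Z=Z+\sum_{i=0}^{d_1}\int_{t'}^tY_{t',\tau}^*\big(A_i(\tau)Z\big)\,dB^i_\tau.
\]
For a word $\alpha=(\alpha_1,\dots,\alpha_l)$ in the letters $0,\dots,d_1$, possibly empty, let $\|\alpha\|$ be $l$ plus the number of zeros. Iterating the last identity, we get
\[
\xi\cdot(Y_{t',t}^*V_k(t))(y)=\Pi(t,k)+R(t,k),\qquad\Pi=\sum_{\|\alpha\|<n}\Pi_\alpha,
\]
where $E'|R(t,k)|^2\le C\delta^n$ and
\[
\Pi_\alpha(t,k)=\int_{t'<\tau_1<\dots<\tau_l<t}\xi\cdot\big(A_{\alpha_1}(\tau_1)\cdots A_{\alpha_l}(\tau_l)V_k(t)\big)(y)\,dB^{\alpha_1}_{\tau_1}\cdots dB^{\alpha_l}_{\tau_l}.
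\]
Let $|\cdot|_J$ be the norm of $L^2(J;\bR^{d_1})$ and $\|\cdot\|_J=(E'|\cdot|_J^2)^{1/2}$.

Write $G=G^n_J(y)$, $G_i=G^n_{J_i}(y)$, $\ell_j=\xi^\top\cB_j$ and $\gamma_j=(\ell_jG^{\otimes j}\ell_j^\top)^{1/2}$. Thus $\xi^\top\Gamma_J(y)\xi=\sum_{j\le n}\gamma_j^2$. By \eqref{factor},
\[
\big|\xi\cdot[V_{k_1}(\tau_1),\dots,V_{k_j}(\tau_j)](y)\big|\le\gamma_j\,|e_{k_1}(\tau_1)|\cdots|e_{k_j}(\tau_j)|,
\]
also when some of the times coincide. It\^o's isometry therefore gives $\|\Pi_\alpha\|_J\le C\gamma_{\|\alpha\|+1}$.

The component of $\Pi$ in the Wiener chaos of order $j-1$ is the sum of the $\Pi_\alpha$ with $j-1$ nonzero letters. The words that also contain a zero contribute at most $C\sum_{j<i\le n}\gamma_i$ in norm. The sum over the other words has squared norm
\[
\sum_{k_1,\dots,k_j}\int_{t'<\tau_1<\dots<\tau_j<t''}\big|\xi\cdot[V_{k_1}(\tau_1),\dots,V_{k_j}(\tau_j)](y)\big|^2d\tau
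\ \ge\ \ell_j(G_1\otimes\dots\otimes G_j)\ell_j^\top.
\]
By \eqref{bal}, the right-hand side is at least $\kappa^j\gamma_j^2-C\delta^n$. Hence
\[
\kappa^{n/2}\gamma_j\le C\Big(\|\Pi\|_J+\delta^{n/2}+\sum_{j<i\le n}\gamma_i\Big),
\]
and downward induction on $j$ yields $\sum_j\gamma_j^2\le C\kappa^{-n^2}(\|\Pi\|_J^2+\delta^n)$.

The Carbery--Wright inequality \cite{CW} states that $\bP'(|F|<\kappa\|F\|_{L^2})\le Cl\kappa^{1/l}$ for a polynomial $F$ of degree at most $l$ in any number of Gaussian variables. By approximation it holds in the sum of the chaoses of order at most $l$. Applied to $F=|\Pi|_J^2$, it gives $\|\Pi\|_J^2\le\kappa^{-1}|\Pi|_J^2$ outside an event of probability at most $C\kappa^{1/(2n)}$. Finally, $|\Pi|_J^2\le2\xi^\top\cC_J(y)\xi+2|R|_J^2$ and $\bP'(|R|_J^2>\delta^n)\le C\delta$.
\end{proof}

The second lemma goes in the opposite direction. Its proof adapts the construction of coordinates in \cite{NSW,TW,Street}.

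\begin{lem}\label{lem-upper}
There are $C,\delta_0>0$ with the following property. For $\delta\le\delta_0$ and $x\in\bR^d$ there is a compact set $A\subset\ball(x,1/2)$ such that $|A|\le C(\det\Gamma_I(x)+\delta^n)^{1/2}$ and
\[
\bP'\big(Y_{s,t}(y)\in A\text{ for all }t\in I\big)\ge\tfrac12\qquad\text{whenever }|y-x|\le\delta^n.
\]
\end{lem}

\begin{proof}
Take $x=0$. Let $F_i\in\cE_{3n}$ be the images of an orthonormal basis under $G^{3n}_I(0)^{1/2}$. Their norms are at most $C\delta^{1/2}$. Let $\lambda\ge1$ be a constant to be chosen, and take $\delta$ so small that $\varrho=\lambda\delta^{1/2}$ is small. The constants $C$ and $\eta$ below do not depend on $\lambda$.

Let $Z_1,\dots,Z_N$ list the fields $\lambda^j[F_{i_1},\dots,F_{i_j}]$, $j\le n$, together with $\varrho^nD_1,\dots,\varrho^nD_d$. Let $\bZ$ be the $d\times N$ matrix with these columns. By \eqref{GammaG},
\begin{equation}\label{ZZ}
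\bZ(0)\bZ(0)^\top\le\lambda^{2n}\big(\Gamma_I(0)+\delta^n\big).
\end{equation}
On $\ball(0,1)$ we have $\|Z_i\|_{C^4}\le C\varrho$ and
\begin{equation}\label{struct}
[Z_i,Z_j]=\sum_lc_{ij}^lZ_l,\qquad\|c_{ij}^l\|_{C^2}\le C.
\end{equation}
Indeed, for brackets of at most $n$ of the fields $\lambda F_i$ this follows from Jacobi's identity, with constant coefficients. All other $[Z_i,Z_j]$ have $C^2$ norm at most $C\varrho^n$, and can be expanded in the fields $\varrho^nD_l$.

Order the list so that $|\det(Z_1,\dots,Z_d)(0)|$ is maximal, hence nonzero. Let $\iota:\bR^d\to\bR^N$ be the inclusion as the first $d$ coordinates. By Cramer's rule, $\bZ(0)=\bZ(0)\iota S$, where $S\iota=1$ and the entries of $S$ are bounded by $1$.

For $a\in\bR^d$ with $|a|\le1$, let $\psi_a$ be the time-one map of $\sum_{i\le d}a_iZ_i$ near $0$, and put $\Psi(a)=\psi_a(0)$. Then $\|\Psi\|_{C^2}\le C\varrho$ and $|D\psi_a(0)|\le C$. We have $\partial_\tau\psi_{\tau a}^*Z_j=\sum_ia_i\psi_{\tau a}^*[Z_i,Z_j]$. By \eqref{struct} this is a linear system, so
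\[
(\psi_{\tau a}^*\bZ)(0)=\bZ(0)U(\tau,a),\qquad0\le\tau\le1,
\]
where the fundamental matrix satisfies $U(\tau,0)=1$ and $\|U(\tau,\cdot)\|_{C^2}\le C$. Variation of constants gives
\[
D\Psi(a)=D\psi_a(0)\int_0^1(\psi_{\tau a}^*\bZ)(0)\,\iota\,d\tau=D\psi_a(0)\,\bZ(0)\iota\,H(a),
\]
with $H(a)=\int_0^1SU(\tau,a)\iota\,d\tau$. Since $H(0)=1$, there is $\eta>0$ with $|H(a)-1|\le1/2$ for $|a|\le\eta$. On this ball $\Psi$ is a local diffeomorphism. Moreover $\bZ(\Psi(a))=D\psi_a(0)\bZ(0)\iota SU(1,a)$, so that
\begin{equation}\label{pull}
\Psi^*\bZ=H^{-1}SU(1,\cdot),\qquad\|\Psi^*\bZ\|_{C^2(\ball(0,\eta))}\le C.
\end{equation}
Let $A=\Psi(\{|a|\le\eta\})$. By the area formula and \eqref{ZZ},
\[
|A|\le C|\det(\bZ(0)\iota)|\le C\lambda^{nd}(\det\Gamma_I(0)+\delta^n)^{1/2}.
\]

By \eqref{factor}, $V_k(t)=\sum_ie_{ki}(t)F_i+R_k(t)$. The Taylor remainder $R_k(t)$ and its first two derivatives are at most $C\varrho^n$ on $A$. Hence \eqref{pull} gives
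\[
\sum_k\int_I\|\Psi^*V_k(t)\|_{C^2(\ball(0,\eta))}^2\,dt\le C(\lambda^{-2}+\delta).
\]
Let $|y|\le\delta^n$. By \eqref{pull}, the pull-back of the constant field $y$ is bounded by $C\delta^n/\varrho^n$. Following its integral curve from $0$, we find $a$ with $\Psi(a)=y$ and, for small $\delta$, $|a|\le\eta/2$. Solve \eqref{Y} with the fields $\Psi^*V_k$, starting from $a$. By Doob's inequality, this solution leaves $\ball(0,\eta)$ during $I$ with probability at most $C(\lambda^{-2}+\delta)$. Until then its image under $\Psi$ is $Y_{s,t}(y)$, by It\^o's formula and uniqueness. Choose $\lambda$ large and then $\delta_0$ small.
\end{proof}

\subsection{Nondegeneracy of the characteristics}\label{sec-loc}

We pass to random fields by localization. Fix $I$, $x$ and $n$. Let $\tau_*$ be the first time $t\ge s$ at which $\|\Phi_{s,t}-\mathrm{id}\|_{C^{3n+4}(\ball(x,2))}\ge1/(2d)$, with $\inf\emptyset=\infty$. By \eqref{flow}, $\tau_*>s+\delta$ w.h.p. Let $\zeta\in C_c^\infty(\ball(0,2))$ equal $1$ on $\ball(0,1)$, and put
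\[
V_k(t)=1_{\{t\le\tau_*\}}\,\zeta(\cdot-x)\,\Phi_{s,t}^*L_k(t).
\]
For almost every fixed $\omega$, Section \ref{sec-det} applies to these fields with a deterministic $K$. By the It\^o--Wentzell formula, $\Phi_{s,t}(Y_{s,t}(y))$ solves \eqref{X} as long as $t\le\tau_*$ and $Y_{s,\cdot}(y)$ has stayed in $\ball(x,1)$. During that time, therefore,
\begin{equation}\label{decomp}
X_{s,t}=\Phi_{s,t}\circ Y_{s,t}\quad\text{near }y.
\end{equation}
Define the partial Malliavin matrix
\[
\cC_t=\sum_k\int_s^t\big((X_{s,\tau}^*L_k(\tau))(x)\big)^{\otimes2}d\tau.
\]

\begin{prop}\label{prop-mall}
If $\nu>\nu_*$, then $\det\cC_{s+\delta}\ge\delta^\nu$ w.h.p.
\end{prop}

\begin{proof}
Choose $\nu_1<\nu$ such that $(\cH_{\nu_1})$ holds with some $n>\nu$. Choose $\eps>0$ with $\nu_1+d(n^2+2)\eps<\nu$, and an integer $N>n\dim\cE_{3n}/\eps$. Cut $I$ into $N$ equal blocks. Let $\cJ$ consist of these blocks and of all intervals obtained from them by cutting into $n$ equal parts at most $N$ times. The cardinality of $\cJ$ does not depend on $\delta$, and each member has length at least $\delta/C$.

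For $J=[t',t'']\in\cJ$ put
\[
y_J=Y_{s,t'}(x),\quad S_J=(DY_{s,t'}(x))^{-1},\quad\tilde\Gamma_J=S_J\Gamma_J(y_J)S_J^\top,\quad A_J=\cC_{t'}+\delta^n.
\]
Let $\hat G_J=G^{3n}_J(x)+\delta^n$. Call $J$ \emph{balanced} if $\delta^\eps\hat G_J\le\hat G_{J_i}$ for each of its $n$ parts $J_i$. We claim that w.h.p. the following hold for all $J\in\cJ$:
\begin{itemize}
\item[(a)] $\cC_{t''}-\cC_{t'}=S_J\cC_J(y_J)S_J^\top$, and $\cC_{s+\delta}\le C\delta$;
\item[(b)] $\det\tilde\Gamma_J\ge\delta^{\nu_1}/C$;
\item[(c)] if $J$ is balanced, then
$\tr(A_J^{-1}\tilde\Gamma_J)\le C\delta^{-(n^2+1)\eps}\big(1+\tr(A_J^{-1}(\cC_{t''}-\cC_{t'}))\big)$.
\end{itemize}

W.h.p. we have $\tau_*>s+\delta$ and $|Y_{s,t}(x)-x|+|DY_{s,t}(x)-1|\le\delta^{1/3}$ on $I$. On this event, \eqref{decomp} and the flow property give (a), and also
\[
\tilde\Gamma_J=(DX_{s,t'}(x))^{-1}\,\Gamma^n_{t',t''}(X_{s,t'}(x))\,(DX_{s,t'}(x))^{-\top}.
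\]
The bound in $(\cH_{\nu_1})$ remains valid at the $\bar\sF_{t'}$-measurable point $X_{s,t'}(x)$. To see this, approximate the point by countably valued ones, and use the continuity of $\Gamma^n_{t',t''}$ and Fatou's lemma. This proves (b).

For (c), note that if $|y-x|\le\delta^{1/3}$, then $j^n_yV_k$ differs by at most $C\delta^{(2n+1)/3}$ from the image of $j^{3n}_xV_k$ under a bounded linear map depending only on $y-x$. Hence a balanced $J$ satisfies \eqref{bal} at every such $y$, with $\kappa=\delta^\eps/C$. Now condition on $\omega$ and on $B$ up to time $t'$. This fixes $y_J$, $S_J$, $A_J$ and whether $J$ is balanced. Apply Lemma \ref{lem-lower} to the $d$ columns $\xi$ of $S_J^\top A_J^{-1/2}$, which satisfy $\delta^n|\xi|^2\le C$. Summing over them gives (c).

The rest of the argument is pathwise, for small $\delta$. The function $\det(\cC_t+\delta^n)$ is nondecreasing with values in $[\delta^{nd},1]$. So on one of the $N$ blocks it grows by a factor of at most $\delta^{-\eps}$. Start from this block. If the current interval $J$ is not balanced, then some part satisfies $\det\hat G_{J_i}<\delta^\eps\det\hat G_J$, because $\hat G_{J_i}\le\hat G_J$. In that case pass to this part. All these determinants lie in $[\delta^{n\dim\cE_{3n}},1]$, so we reach a balanced $J\in\cJ$ in fewer than $N$ steps. For this interval,
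\[
1+\tr\big(A_J^{-1}(\cC_{t''}-\cC_{t'})\big)\le\frac{\det(\cC_{t''}+\delta^n)}{\det A_J}\le\delta^{-\eps}.
\]
By (c), $\tilde\Gamma_J\le C\delta^{-(n^2+2)\eps}A_J$. With (a) and (b) we obtain
\[
\det\cC_{s+\delta}+C\delta^n\ge\det A_J\ge\delta^{\nu_1+d(n^2+2)\eps}/C.
\]
The choice of $\eps$ and $n$ finishes the proof.
\end{proof}

\section{$L^p$ estimates for the uniform norm}

\begin{thm}\label{thm-suff}
Under \eqref{range}, estimate \eqref{MP} holds for all $p>0$. The constant depends only on $p$, the exponents, $T,d,d_1$, the bounds in $(\cA1)$, and the integer $n$ and the rate of convergence in $(\cH_\nu)$ for one $\nu$ close to $\nu_*$.
\end{thm}

The proof rests on the following truncation estimate.

\begin{lem}\label{lem-step}
Let $\nu>\nu_*$, $m\ge1$ and $\eps>0$. There is $\delta_0>0$ such that for $\delta\le\delta_0$ and every nonnegative $\phi\in L^2(\Omega,\sF_s;L^2)$ with $|\phi|_1<\infty$ a.s.,
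\[
\Big\|\,\big|\big(P_{s,s+\delta}\phi-\delta^{-\nu/2}|\phi|_1\big)^+\big|_1\Big\|_{(m)}\le\eps\,\big\||\phi|_1\big\|_{(m)}.
\]
\end{lem}

\begin{proof}
For $a\in\bR^{d+1}$, let $X^a(x)$ and $w^a(x)$ be the values at time $s+\delta$ of the flow and the weight obtained when $B$ is replaced by $\sum_{i=0}^da_iB^{(i)}$ in \eqref{X}. The drift is left unchanged. These objects are smooth in $(a,x)$. For $|a|=1$ the new driver is a Wiener process, so \eqref{flow} and \eqref{rep} hold for $(X^a,w^a)$.

Differentiate the equation $j$ times in $a$. Each resulting integrand is a bounded coefficient times a product of $a$-derivatives of the solution, of total order $j$ or $j-1$. Induction on $j$, followed by Sobolev's embedding in $a$, gives
\begin{equation}\label{ader}
\sup_{|a|\le2}|D_a^jX^a(x)|=O(\delta^{j/2}),\qquad j\ge1.
\end{equation}

Fix $\nu_1\in(\nu_*,\nu)$ and an integer $N\ge3\nu$. Put $\lambda=\delta^{\nu_1/2}$ and $\Psi(a)=(X^a(x),|a|^2/2)\in\bR^{d+1}$. For $|a|=1$, the number $|\det D\Psi(a)|$ is the Jacobian of $a\mapsto X^a(x)$ restricted to the unit sphere. Let $\cG(a,x)$ be the event that
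\[
|\det D\Psi(a)|\ge\lambda\qquad\text{and}\qquad\sup_{|a'|\le2}|D_a^jX^{a'}(x)|\le\delta^{j/3}\quad(1\le j\le N+1).
\]

\emph{Step 1: $\cG(a,x)$ holds w.h.p., uniformly in $|a|=1$.} By rotation invariance of $(B^{(0)},\dots,B^{(d)})$ we may take $a=(1,0,\dots,0)$. There, for $1\le i\le d$,
\[
\partial_{a_i}X^a(x)=-DX_{s,s+\delta}(x)\int_I(X_{s,t}^*L_k(t))(x)\,dB^{(i),k}_t.
\]
Given $\omega$ and $B$, these $d$ integrals are independent centered Gaussian vectors with covariance $\cC_{s+\delta}$. So $|\det D\Psi(a)|$ is conditionally distributed as
\[
\det DX_{s,s+\delta}(x)\,(\det\cC_{s+\delta})^{1/2}\,|\det\mathcal N|,
\]
where $\mathcal N$ is a standard Gaussian matrix. Now use \eqref{flow}, \eqref{ader}, and Proposition \ref{prop-mall} with an exponent in $(\nu_*,\nu_1)$.

\emph{Step 2: counting preimages.} Fix $(\omega,\omega',x)$ and $y\in\bR^d$. We claim that for small $\delta$ there are at most $N^{d+1}$ unit vectors $a$ such that $\cG(a,x)$ holds and $X^a(x)=y$.

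Let $a$ be one of them and put $H=D\Psi(a)^{-1}$. The first two derivatives of $\Psi$ are bounded, so $|H|\le C/\lambda$. Hence there is $\varrho=\lambda/C$ such that $|HD\Psi-1|\le1/4$ on $\ball(a,3\varrho)$. Thus $\Psi$ is injective on this ball, and the closed balls of radius $\varrho$ around distinct such vectors are disjoint.

Let $F$ be the Taylor polynomial of $\Psi$ of degree $N$ at $0$. On $\ball(0,2)$ we have $\|\Psi-F\|_{C^1}\le C\delta^{(N+1)/3}=o(\lambda^2)$. Therefore
\[
a'\longmapsto a'-H\big(F(a')-(y,\tfrac12)\big)
\]
has derivative of norm at most $1/2$ on the closed ball of radius $\varrho$ around $a$, and it moves $a$ by $o(\lambda)$. It has a fixed point in that ball, which is a nondegenerate solution of $F=(y,\frac12)$. By B\'ezout's theorem there are at most $N^{d+1}$ such solutions. This proves the claim.

\emph{Step 3.} Let $\mu$ be the uniform probability on the unit sphere. By Step 2 and the area formula, for small $\delta$ and every Borel set $A$,
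\[
\int1_A(X^a(x))\,1_{\cG(a,x)}\,\mu(da)\le C\lambda^{-1}|A|\le\delta^{-\nu/2}|A|.
\]
Averaging \eqref{rep} over $a$, we get almost surely, for all $A$,
\[
\int_AP_{s,s+\delta}\phi\,dy\le\delta^{-\nu/2}|\phi|_1|A|+\iint\phi(x)\,E'\big[1_{\cG(a,x)^c}+|w^a(x)-1|\big]\mu(da)\,dx.
\]
Take $A=\{P_{s,s+\delta}\phi>\delta^{-\nu/2}|\phi|_1\}$. By Minkowski's inequality, Step 1 and \eqref{flow}, the conditional $L^m$ norm of the last term given $\sF_s$ is at most $\eps|\phi|_1$ for small $\delta$.
\end{proof}

Iterating the truncation gives a smoothing estimate.

\begin{prop}\label{prop-ultra}
Assume $\beta=0$ and $c=0$. Let $\nu>\nu_*$ and $q,m\in[1,\infty)$. For $s<s+\delta\le T$ and $\phi\in L^2(\Omega,\sF_s;L^2)$,
\[
\Big\|\sup_{t\in[s+\delta,T]}|P_{s,t}\phi|_\infty\Big\|_{(m)}\le C\delta^{-\nu/(2q)}\big\||\phi|_q\big\|_{(m)}.
\]
\end{prop}

\begin{proof}
We may assume that $\phi\ge0$, that the right-hand side is finite, and that $\delta\le\delta_0$, where $\delta_0$ corresponds to $\eps=2^{-1-\nu/2}$ in Lemma \ref{lem-step}. Put $\lambda_0=\delta^{-\nu/(2q)}|\phi|_q$ and $\phi_0=(\phi-\lambda_0)^+$. By Chebyshev's inequality, $|\phi_0|_1\le\delta^{\nu/2}\lambda_0$. With $t_j=s+(1-2^{-j})\delta$, define for $j\ge1$
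\[
\lambda_j=(2^{-j}\delta)^{-\nu/2}|\phi_{j-1}|_1,\qquad\phi_j=(P_{t_{j-1},t_j}\phi_{j-1}-\lambda_j)^+.
\]
Lemma \ref{lem-step} gives $\||\phi_j|_1\|_{(m)}\le\eps^j\delta^{\nu/2}\|\lambda_0\|_{(m)}$, and so $\|\lambda_j\|_{(m)}\le C2^{-j}\|\lambda_0\|_{(m)}$. By Lemma \ref{lem-rep}, for $t\ge s+\delta$,
\[
0\le P_{s,t}\phi\le\lambda_0+\dots+\lambda_j+P_{t_j,t}\phi_j.
\]
The last term tends to zero in $L^1(\Omega\times\bR^d)$, by \eqref{flow} and \eqref{rep}. Hence $|P_{s,t}\phi|_\infty\le\sum_{j\ge0}\lambda_j$ for all $t\ge s+\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-suff}]
The inequalities \eqref{range} are strict. We may therefore assume $r_0,r_1<\infty$, and fix $\nu>\nu_*$ for which they still hold. By Lemma \ref{lem-rep}, $\pm u$ is bounded above by the solution with data $(u_0^\pm,f^\pm,\pm g,\pm h)$. So it suffices to prove
\begin{equation}\label{two}
E\|u\|_{L^\infty(Q)}^p\le CE\Lambda^p,\qquad\Lambda:=|u_0|_\infty+|u_0|_{\bar q}+\|f\|_{r_0,q_0}+\|(g,h)\|_{r_1,q_1}.
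\end{equation}
In Steps 1 and 2 we take $p=m$ large. By linearity we assume there that only one of $u_0$, $f$, $(g,h)$ is nonzero, and we let $q$ be the corresponding exponent $\bar q$, $q_0$ or $q_1$.

\emph{Step 1: the reduced equation.} Let $v$ be its solution. The case of $u_0$ is covered by Lemma \ref{lem-rep}. In the other two cases put $\gamma=1-1/r_0$ and $\gamma=1/2-1/r_1$, respectively. Then $\gamma>\nu/(2q)$.

Let $\mathcal D_l$ be the partition of $[0,T]$ into intervals of length $\delta_l=2^{-l}T$. For $J=[t',t'']\in\mathcal D_l$, let $v_J$ be the solution whose free terms are multiplied by $1_J$. Put
\[
\Theta_J=\sup_{t\in[t''+\delta_l,T]}|v_J(t)|_\infty,
\]
with $\sup\emptyset=0$. For $t\ge t''$ we have $v_J(t)=P_{t'',t}v_J(t'')$. Proposition \ref{prop-ultra}, Lemma \ref{lem-Lq} and H\"older's inequality in time give
\[
\|\Theta_J\|_{(m)}\le C\delta_l^{\gamma-\nu/(2q)}\|\Lambda\|_{(m)}.
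\]
Given $t$, let $t_l=(\lfloor t/\delta_l\rfloor-1)^+\delta_l$, so that $t_0=0$ and $t_l\uparrow t$. The interval from $t_{l-1}$ to $t_l$ is made up of at most two members of $\mathcal D_l$, and both end no later than $t-\delta_l$. By Lemma \ref{lem-L2}, $v(t)$ is the sum in $L^2(\Omega;L^2)$ of the corresponding $v_J(t)$. Consequently
\[
\|v\|_{L^\infty(Q)}\le2\sum_{l\ge1}\max_{J\in\mathcal D_l}\Theta_J.
\]
The $L^m(\Omega)$ norm of the right-hand side is at most $C\sum_l2^{l/m}\delta_l^{\gamma-\nu/(2q)}\|\Lambda\|_{(m)}$. The series converges for large $m$.

\emph{Step 2: lower order terms.} Fix a finite $R>\max\{q,\nu+2\}$. Since $|v|_R\le|v|_q+|v|_\infty$, Step 1 and Lemma \ref{lem-Lq} give $E\sup_t|v(t)|_R^m\le CE\Lambda^m$. By \eqref{reduce}, $u-v$ solves \eqref{SPDE} with zero initial value and free terms $(\tilde cv,0,\beta v)$. Lemma \ref{lem-Lq} then gives $E\sup_t|u(t)|_R^m\le CE\Lambda^m$. But $u-v$ also solves the reduced equation with free terms $(\tilde cu,0,\beta u)$. Step 1, with all exponents equal to $R$, now proves \eqref{two} for all large $p=m$.

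\emph{Step 3: all moments.} We use Lenglart's domination argument, as is done in \cite{DG}. Take $m>p$ large and assume $\Lambda<\infty$ a.s. Let $\Lambda_t$ be defined like $\Lambda$, with the free terms restricted to $[0,t]$. This process is continuous and adapted. For $\lambda>0$ let $\tau=\inf\{t:\Lambda_t\ge\lambda\}\wedge T$. The data $u_01_{\{\tau>0\}}$ and $(f,g,h)1_{\{t\le\tau\}}$ have total norm at most $\Lambda\wedge\lambda$. The corresponding solution equals $u$ on $\{\Lambda<\lambda\}$, by uniqueness for the equation whose coefficients are multiplied by $1_{\{t\le\tau\}}$. Step 2 therefore gives
\[
\bP\big(\|u\|_{L^\infty(Q)}>\lambda\big)\le\bP(\Lambda\ge\lambda)+C\lambda^{-m}E(\Lambda\wedge\lambda)^m.
\]
Integrating against $p\lambda^{p-1}d\lambda$ yields \eqref{two}.
\end{proof}

\section{Optimality of the exponents}

\subsection{The converse of the maximum principle}

\begin{thm}\label{thm-nec}
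Let $p>0$. If \eqref{MP} holds whenever $(u_0,g,h)=0$, then $\nu_*\le2q_0(1-1/r_0)$. If it holds whenever $(u_0,f,g)=0$, then $\nu_*\le2q_1(1/2-1/r_1)$.
\end{thm}

\begin{proof}
Put $(q,\gamma)=(q_0,1-1/r_0)$ in the first case and $(q,\gamma)=(q_1,1/2-1/r_1)$ in the second. Fix $\nu>2q\gamma$ and an integer $n>\nu+1$. We verify $(\cH_\nu)$.

Given $s,\delta,x$, let $\phi$ be a smooth probability density supported in $\ball(x,\delta^n)$. For $\Omega_0\in\sF_s$ put $u(t)=1_{\Omega_0}P_{s,t}\phi\ge0$. Set $t_j=s+2^{-j}\delta$, $\ell_j=t_j-t_{j+1}$ and
\[
N_j=\Big\|\sup_{t\ge t_j}|u(t)|_\infty\Big\|_{(p)},\qquad N_*=\Big\|\sup_{t\ge s}|u(t)|_1\Big\|_{(p)}.
\]
Lemma \ref{lem-rep} and \eqref{flow} on $[s,T]$ show that $\sup_jN_j<\infty$ and $N_*\le C\bP(\Omega_0)^{1/p}$. We claim that
\begin{equation}\label{cut}
N_j\le C\ell_j^{-\gamma}\Big\|\sup_{t\ge t_{j+1}}|u(t)|_q\Big\|_{(p)}.
\end{equation}

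In the first case, let $\chi(t)$ be $0$ before $t_{j+1}$, $1$ after $t_j$ and affine in between. Then $\chi u$ solves \eqref{SPDE} with the single datum $f=\chi'u$, and \eqref{cut} follows from \eqref{MP}.

In the second case, let $\chi_1,\chi_2,\dots$ be the Rademacher functions of $[t_{j+1},t_j]$, normalized by $|\chi_i|=\ell_j^{-1/2}$ and extended by zero. Put $z_i(t)=\int_0^t\chi_i\,dW^1$. By It\^o's formula, $z_iu$ solves \eqref{SPDE} with
\[
h^1=\chi_iu,\qquad f=(\beta^1-\dv M_1)\chi_iu,
\]
and all other data zero. Let $u_i$ be the solution with the single datum $h^1=\chi_iu$. The solution with the single datum $f=|\chi_i|u$ is $u(t)\int_0^t|\chi_i|\,d\tau\le\sqrt T\,u(t)$. By comparison (Lemma \ref{lem-rep}), $|u_i-z_iu|\le C_0u$, where $C_0$ depends only on $T$ and the coefficients. Hence
\[
|u_i(t)|\ge(|z_i(T)|-C_0)^+u(t),\qquad t\ge t_j.
\]
Applying \eqref{MP} to $u_i$, we obtain
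\[
E\Big[\big((|z_i(T)|-C_0)^+\big)^p\sup_{t\ge t_j}|u(t)|_\infty^p\Big]\le C\ell_j^{-\gamma p}\,E\sup_{t\ge t_{j+1}}|u(t)|_q^p.
\]
The $z_i(T)$ are independent standard Gaussian variables. Averaging over $i$, and using the law of large numbers and Fatou's lemma, we get \eqref{cut}.

By \eqref{cut} and H\"older's inequality, $N_j\le C(2^{-j}\delta)^{-\gamma}N_*^{1/q}N_{j+1}^{1-1/q}$. Since $(N_j)$ is bounded, iteration gives $N_0\le C\delta^{-q\gamma}N_*$. As $\Omega_0$ is arbitrary,
\begin{equation}\label{kernel}
E\big[|P_{s,s+\delta}\phi|_\infty^p\,\big|\,\sF_s\big]\le C\delta^{-q\gamma p}.
\end{equation}

Now use the localization of Section \ref{sec-loc}. For $\omega$ with $\tau_*>s+\delta$, let $A$ be the set given by Lemma \ref{lem-upper}, and put $A'=\Phi_{s,s+\delta}(A)$. Then $|A'|\le C(\det\Gamma^n_{s,s+\delta}(x)+\delta^n)^{1/2}$. By \eqref{rep} and \eqref{decomp},
\[
|A'|\,|P_{s,s+\delta}\phi|_\infty\ge\frac12-\int\phi(y)\,E'|w_{s,s+\delta}(y)-1|\,dy.
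\]
The right-hand side is at least $1/4$ w.h.p. Thus, w.h.p.,
\[
\det\Gamma^n_{s,s+\delta}(x)+\delta^n\ge C^{-1}|P_{s,s+\delta}\phi|_\infty^{-2}.
\]
Since $n>\nu>2q\gamma$, estimate \eqref{kernel} and Chebyshev's inequality give $(\cH_\nu)$.
\end{proof}

\subsection{The value of the bracket dimension}\label{sec-value}

In this subsection $V_k(t)=\Phi_{s,t}^*L_k(t)$ and $G=\sum_k\int_I(j^n_xV_k(t))^{\otimes2}dt$. By \eqref{GammaG}, $\Gamma^n_{s,s+\delta}(x)=\Gamma[G]$.

\begin{proof}[Proof of Theorem \ref{thm-main}(iii)]
Take $n\ge\nu$. By \eqref{factor}, for a set of times $t\in I$ of positive measure we have $\delta\sum_k|e_k(t)|^2\le\dim\cE_n$. For such $t$, $\delta\sum_k(j^n_xV_k(t))^{\otimes2}\le CG$. The monotonicity of $\Gamma[\cdot]$ gives
\[
C\,\Gamma[G]\ge\sum_{j=1}^n\sum_{k_1,\dots,k_j}\delta^j\Big(\big(\Phi_{s,t}^*[L_{k_1}(t),\dots,L_{k_j}(t)]\big)(x)\Big)^{\otimes2}.
\]
Apply the hypothesis at $(\omega,t,\Phi_{s,t}(x))$. The Cauchy--Binet formula and \eqref{flow} show that $\det\Gamma[G]\ge\kappa^2\delta^\nu/C$ w.h.p. Hence $\nu_*\le\nu$.

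Now assume $(\cH)$. Since $[L_k,Z]=(DZ)L_k-(DL_k)Z$, every bracket $Z$ of length at most $n_0+1$ satisfies $|Z|\le C\max_k|L_k|$ pointwise. So at each point some $L_k$ has norm at least $1/C$. Its determinant with suitable $d-1$ coordinate vectors then has modulus at least $1/C$. Expand these coordinate vectors by $(\cH)$. This verifies the hypothesis with $\nu=1+(d-1)(n_0+1)=d+(d-1)n_0$.
\end{proof}

\begin{proof}[Proof of the formula for $\nu_*$ in Theorem \ref{thm-main}(iv)]
Put $W^0_t=t$. For a word $\alpha=(\alpha_1,\dots,\alpha_l)$, let $W^\alpha_{s,t}$ be the iterated Stratonovich integral of $-W^{\alpha_1},\dots,-W^{\alpha_l}$ over $[s,t]$, with $W^\emptyset=1$. Let $Z_{k,\alpha}=[M_{\alpha_1},\dots,M_{\alpha_l},L_k]$, which has weight $1+\|\alpha\|$. The stochastic Taylor formula reads
\begin{equation}\label{taylor}
j^n_xV_k(t)=\sum_{\|\alpha\|<n}W^\alpha_{s,t}\,j^n_xZ_{k,\alpha}+O(\delta^{n/2}),\qquad t\in I.
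\end{equation}
The matrix
\[
\mathcal W=\Big(\delta^{-1-(\|\alpha\|+\|\alpha'\|)/2}\int_IW^\alpha_{s,t}W^{\alpha'}_{s,t}\,dt\Big)_{\|\alpha\|,\|\alpha'\|<n}
\]
is independent of $\sF_s$, and its law does not depend on $s$ or $\delta$.

This matrix is almost surely positive definite. A quantitative version is in \cite[Appendix]{KS2}, and here is a short argument. The span of the vectors $(W^\alpha_{s,t})_\alpha$, $s\le t\le s+\tau$, is constant for all small $\tau$, and this limit is deterministic by Blumenthal's law. If $a$ is orthogonal to it, then $\sum_\alpha a_\alpha W^\alpha_{s,t}$ vanishes up to a stopping time larger than $s$. Uniqueness of the semimartingale decomposition and induction on the length of the words give $a=0$.

Therefore, for each $\eps>0$, we have $\delta^\eps\le\mathcal W\le\delta^{-\eps}$ w.h.p. Put
\[
G^0=\sum_k\sum_{\|\alpha\|<n}\delta^{1+\|\alpha\|}(j^n_xZ_{k,\alpha})^{\otimes2}.
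\]
By \eqref{taylor}, w.h.p. each of $G+\delta^n$ and $G^0+\delta^n$ is at most $C\delta^{-\eps}$ times the other. Since $\det\Gamma[\cdot]$ is monotone and locally Lipschitz, w.h.p.
\begin{equation}\label{compare}
C^{-1}\delta^{nd\eps}\le\frac{\det\Gamma[G]+\delta^n}{\det\Gamma[G^0]+\delta^n}\le C\delta^{-nd\eps}.
\end{equation}
By Jacobi's identity, each admissible bracket is an integer combination of brackets $[Z_{k_1,\alpha^1},\dots,Z_{k_j,\alpha^j}]$ of the same weight. The Cauchy--Binet formula thus gives, for integers $\nu<n$,
\begin{equation}\label{CB}
C^{-1}\delta^\nu\Delta_\nu(x)^2\le\det\Gamma[G^0]\le C\big(\Delta_{\nu-1}(x)^2+\delta^\nu\big).
\end{equation}
If $\inf_x\Delta_\nu>0$, then \eqref{compare} and \eqref{CB} give $\nu_*\le\nu$, because $\eps$ is arbitrary. If $\inf_x\Delta_{\nu-1}=0$, choose for each $\delta$ a point with $\Delta_{\nu-1}(x)^2\le\delta^\nu$. The same two estimates show that $(\cH_{\nu'})$ fails for every $\nu'<\nu$, however large $n$ is. So $\nu_*\ge\nu$ in this case.
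\end{proof}

\subsection{The critical line}\label{sec-crit}

Together with Theorems \ref{thm-suff} and \ref{thm-nec}, the next result completes the proof of Theorem \ref{thm-main}.

\begin{prop}\label{prop-crit}
In the autonomous case with $\theta=0$, suppose that $2/r_0+\nu_*/q_0=2$ or $2/r_1+\nu_*/q_1=1$. Then \eqref{MP} fails for every $p>0$.
\end{prop}

\begin{proof}
We use a single deterministic datum, $f$ or $h^1$, with spatial exponent $q$. It suffices to treat the reduced equation. Indeed, let $v$ be its solution. By \eqref{reduce} and Theorem \ref{thm-suff}, for large $R$,
\[
E\|u-v\|_{L^\infty(Q)}^p\le CE\sup_t|u(t)|_R^p\le CE\|u\|_{L^\infty(Q)}^p+CE\sup_t|u(t)|_q^p.
\]
In view of Lemma \ref{lem-Lq}, the bound \eqref{two} for $u$ would imply it for $v$.

Let $S_\tau$ be the Markov semigroup generated by $\frac12L_k^2+M_0$. Then $S_\tau\psi(y)=E'\psi(X_{0,\tau}(y))$, where for the rest of the proof $X$, $\Phi$ and $\Gamma^n$ are formed with $-M_0$ in place of $M_0$. This does not change the functions $\Delta_\nu$. Let $\nu=\nu_*$ and $n>\nu$. The flow $\Phi$ is deterministic, and only words made of zeros contribute to \eqref{taylor}. Hence $G\le C(G^0+\delta^n)$, and \eqref{CB} gives
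\[
\det\Gamma^n_{0,\delta}(x)\le C\big(\Delta_{\nu-1}(x)^2+\delta^\nu\big).
\]
Let $\delta_j=2^{-j}\delta_0$ with $\delta_0$ small. Given $N$, choose $x$ with $\Delta_{\nu-1}(x)^2\le\delta_N^\nu$. For $0\le j<N$, let $A_j$ be the set of Lemma \ref{lem-upper} for the interval $[0,\delta_j]$. Put $A(\tau)=\Phi_{0,\tau}(A_j)$ for $\tau\in(\delta_{j+1},\delta_j]$. By \eqref{decomp},
\[
|A(\tau)|\le C\tau^{\nu/2},\qquad S_\tau1_{A(\tau)}\ge\tfrac12\ \text{ on }\ball(x,\delta_N^n),\qquad\tau\in(\delta_N,\delta_0].
\]
For other $\tau$ put $A(\tau)=\emptyset$.

In the first case take $f(T-\tau)=\tau^{-1}1_{A(\tau)}$. Then $\|f\|_{r_0,q_0}\le CN^{1/r_0}$ with $r_0>1$, whereas Duhamel's formula gives $v(T)\ge N/C$ on $\ball(x,\delta_N^n)$. In the second case take $h^1(T-\tau)=\tau^{-1/2}1_{A(\tau)}$. Then $\|h\|_{r_1,q_1}\le CN^{1/r_1}$ with $r_1>2$, whereas the average of $v(T)$ over $\ball(x,\delta_N^n)$ is Gaussian with variance at least $N/C$. Letting $N\to\infty$ contradicts \eqref{two} in both cases.
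\end{proof}

\begin{rmk}
For general coefficients, $\nu_*$ alone cannot decide the critical case. Let $d=d_1=1$ and $L_1=tD_1$, with all other coefficients zero. Then $\Gamma^n_{s,t}=(t^3-s^3)/3$ and $\nu_*=3$. With the single datum $f$,
\[
|u(t)|_\infty\le C\int_0^t(t^3-s^3)^{-1/(2q_0)}|f(s)|_{q_0}\,ds.
\]
If $2/r_0+3/q_0=2$, H\"older's inequality bounds this by $C\|f\|_{r_0,q_0}$, because $\int_0^t(t^3-s^3)^{-1/3}ds$ is a finite constant. So the critical estimate in $f$ holds here. It fails for autonomous equations with $\theta=0$ and the same $\nu_*$.
\end{rmk}

\begin{rmk}
We do not settle the critical line for autonomous equations with $\theta\ne0$. The second condition in \eqref{range} is shown to be optimal through $h$, and we make no optimality claim for $g$ alone. The standing restriction $q_1\ge2$ matters only when $d=1$. Finally, spatial smoothness of the coefficients is used throughout, so our results do not contain those of \cite{DG} on super-parabolic equations with measurable coefficients.
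\end{rmk}

\begin{thebibliography}{99}

\bibitem{ASV}
{\sc A.~Agresti, M.~Sauerbrey, and M.~Veraar}, {\em A stochastic flow approach to De Giorgi--Nash--Moser estimates for SPDEs with smooth transport noise}, arXiv:2511.12692, (2025).

\bibitem{BM}
{\sc J.-M. Bismut and D.~Michel}, {\em Diffusions conditionnelles. I. Hypoellipticit\'e partielle}, J. Funct. Anal., 44 (1981), pp.~174--211.

\bibitem{CW}
{\sc A.~Carbery and J.~Wright}, {\em Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\bR^n$}, Math. Res. Lett., 8 (2001), pp.~233--248.

\bibitem{CM}
{\sc M.~Chaleyat-Maurel and D.~Michel}, {\em Hypoellipticity theorems and conditional laws}, Z. Wahrsch. Verw. Gebiete, 65 (1984), pp.~573--597.

\bibitem{Christ}
{\sc M.~Christ}, {\em Convolution, curvature, and combinatorics: a case study}, Internat. Math. Res. Notices, (1998), pp.~1033--1048.

\bibitem{Coulhon}
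{\sc T.~Coulhon}, {\em Dimension \`a l'infini d'un semi-groupe analytique}, Bull. Sci. Math., 114 (1990), pp.~485--500.

\bibitem{DG}
{\sc K.~Dareiotis and M.~Gerencs\'er}, {\em On the boundedness of solutions of SPDEs}, Stoch. Partial Differ. Equ. Anal. Comput., 3 (2015), pp.~84--102.

\bibitem{DGess}
{\sc K.~Dareiotis and B.~Gess}, {\em Supremum estimates for degenerate, quasilinear stochastic partial differential equations}, Ann. Inst. Henri Poincar\'e Probab. Stat., 55 (2019), pp.~1765--1796.

\bibitem{DMS}
{\sc L.~Denis, A.~Matoussi, and L.~Stoica}, {\em $L^p$ estimates for the uniform norm of solutions of quasilinear SPDE's}, Probab. Theory Relat. Fields, 133 (2005), pp.~437--463.

\bibitem{DH}
{\sc H.~Dietert and J.~Hirsch}, {\em Regularity for rough hypoelliptic equations}, arXiv:2209.08077, (2022).

\bibitem{HWW}
{\sc E.~P. Hsu, Y.~Wang, and Z.~Wang}, {\em Stochastic De Giorgi iteration and regularity of stochastic partial differential equations}, Ann. Probab., 45 (2017), pp.~2855--2866.

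\bibitem{Krylov}
{\sc N.~V. Krylov}, {\em H\"ormander's theorem for stochastic partial differential equations}, arXiv:1309.5543, (2013).

\bibitem{KR}
{\sc N.~V. Krylov and B.~L. Rozovskii}, {\em Characteristics of degenerating second-order parabolic It\^o equations}, J. Soviet Math., 32 (1986), pp.~336--348.

\bibitem{Kunita}
{\sc H.~Kunita}, {\em Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.

\bibitem{KS1}
{\sc S.~Kusuoka and D.~Stroock}, {\em The partial Malliavin calculus and its application to non-linear filtering}, Stochastics, 12 (1984), pp.~83--142.

\bibitem{KS2}
{\sc S.~Kusuoka and D.~Stroock}, {\em Applications of the Malliavin calculus, Part II}, J. Fac. Sci. Univ. Tokyo Sect. IA Math., 32 (1985), pp.~1--76.

\bibitem{NSW}
{\sc A.~Nagel, E.~M. Stein, and S.~Wainger}, {\em Balls and metrics defined by vector fields I: Basic properties}, Acta Math., 155 (1985), pp.~103--147.

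\bibitem{NNP}
{\sc I.~Nourdin, D.~Nualart, and G.~Poly}, {\em Absolute continuity and convergence of densities for random vectors on Wiener chaos}, Electron. J. Probab., 18 (2013), no.~22.

\bibitem{PP}
{\sc A.~Pascucci and A.~Pesce}, {\em Backward and forward filtering under the weak H\"ormander condition}, arXiv:2006.13325, (2020).

\bibitem{Qiu}
{\sc J.~Qiu}, {\em $L^2$-theory of linear degenerate SPDEs and $L^p$ ($p>0$) estimates for the uniform norm of weak solutions}, Stochastic Process. Appl., 130 (2020), pp.~1206--1225; arXiv:1503.06162.

\bibitem{Street}
{\sc B.~Street}, {\em Multi-parameter Carnot--Carath\'eodory balls and the theorem of Frobenius}, Rev. Mat. Iberoam., 27 (2011), pp.~645--732.

\bibitem{TW}
{\sc T.~Tao and J.~Wright}, {\em $L^p$ improving bounds for averages along curves}, J. Amer. Math. Soc., 16 (2003), pp.~605--638.

\end{thebibliography}

\end{document}
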